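\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand\on{\operatorname}
\newcommand\Sym{\on{Sym}}
\newcommand\rk{\on{rk}}
\newcommand\ord{\on{ord}}
\newcommand\dv{\on{div}}
\newcommand\EE{\mathscr{E}}
\newcommand\FF{\mathscr{F}}
\newcommand\GG{\mathscr{G}}
\newcommand\MM{\mathscr{M}}
\newcommand\OO{\mathscr{O}}
\newcommand\VV{\mathscr{V}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ext{{\textstyle\bigwedge}}

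\begin{document}

\setcounter{tocdepth}{1}

\title[Vanishing and Non-Vanishing for Frobenius Twists]{Vanishing and Non-Vanishing for Frobenius Twists of Ample Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a lifting hypothesis, Litt bounded the Frobenius amplitude of $\Sym^a\EE\otimes\bigwedge^b\EE$ for ample bundles $\EE$ of rank less than the characteristic $p$. We show that the bound holds in rank at most $p$, on schemes which need not lift, and that it is false in every rank at least $p+2$, already for toric vector bundles defined over $\ZZ$. For toric vector bundles we prove it in the remaining rank $p+1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $X$ be a projective scheme over a field $k$ of characteristic $p>0$. For a vector bundle $\EE$ on $X$, write $\EE^{(p^e)}$ for its pullback along the $e$-th iterate of absolute Frobenius. Arapura \cite{arapura} measures the positivity of $\EE$ by the cohomology of these twists. This paper concerns the range of ranks in which ampleness, together with a lifting hypothesis, controls that cohomology.

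\begin{defn}[Frobenius Amplitude]
We write $\phi(\EE)\leq l$ if, for every coherent sheaf $\FF$ on $X$,
$$H^i(X,\EE^{(p^e)}\otimes\FF)=0\quad\text{for all } i>l \text{ and all } e\gg0.$$
The least such $l\geq 0$ is denoted $\phi(\EE)$.
\end{defn}

In characteristic zero, where $\phi$ is defined by reduction modulo primes, Arapura shows that ample bundles satisfy $\phi(\EE)<\rk\EE$. In characteristic $p$, Keeler \cite{keeler} shows that $\phi(\EE)<\dim X$ for ample $\EE$ when $\dim X>0$. The best bound in terms of the rank that we know of is the following.

\begin{theorem}[Litt, {\cite[Section 2.2]{litt}}]\label{thm:litt}
Suppose that $k$ is perfect and that $X$ has a flat lift $X_2$ over $W_2(k)$. Let $\EE$ be ample of rank $r<p$, with $\EE^{(p^N)}$ liftable to $X_2$ for some $N>0$. Then for $a+b\geq1$,
\begin{equation}\label{eq:bound}
\phi(\Sym^a\EE\otimes\ext^b\EE)\leq r-b.
\end{equation}
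\end{theorem}

The restriction $r<p$ enters through the theorem of Deligne and Illusie \cite{di}, and it is natural to ask whether it belongs to the statement or only to the proof.

\begin{question}\label{question}
For which ranks $r$ does the lifting hypothesis of Theorem \ref{thm:litt} imply \eqref{eq:bound}?
\end{question}

We will see that the answer is positive for $r\leq p$ and negative for $r\geq p+2$. We first put the lifting hypothesis in a form which makes no reference to $X_2$.

\begin{defn}
A vector bundle $\EE$ on $X$ is \emph{Witt-liftable} if, for some $N\geq0$, the bundle $\EE^{(p^N)}$ lifts to a vector bundle on $W_2(X)=(X,W_2\OO_X)$.
\end{defn}

Such lifts are studied in \cite{dfl}. When $X_2$ exists, Witt-liftability is equivalent to Litt's hypothesis. It is also preserved by arbitrary pullback, for instance by restriction to a subscheme which does not lift (Lemma \ref{lem:witt}). Throughout, exponents $a,b$ attached to a bundle of rank $r$ satisfy $a\geq0$, $0\leq b\leq r$ and $a+b\geq 1$.

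\begin{restatable*}[Vanishing in Rank at Most $p$]{theorem}{positivethm}\label{thm:positive}
Let $X$ be a projective scheme over a field of characteristic $p>0$, and let $\EE_1,\dots,\EE_m$ be ample Witt-liftable vector bundles on $X$, of ranks $r_s\leq p$. Then
$$\phi\Big(\bigotimes_{s=1}^m\Sym^{a_s}\EE_s\otimes\ext^{b_s}\EE_s\Big)\leq\sum_{s=1}^m\big(r_s-\max(b_s,1)\big).$$
\end{restatable*}

For $m=1$ this contains Theorem \ref{thm:litt}. It adds the rank $p$, drops the lift of $X$, and lowers the bound by one when $b=0$. Our main result is that the rank hypothesis cannot be weakened much further.

\begin{restatable*}[Main Theorem]{theorem}{negativethm}\label{thm:negative}
Let $p$ be a prime, and let $r,b$ be integers such that
\begin{enumerate}
\item $2\leq b\leq r-p$, or
\item $2p+2\leq b\leq r$, or $b=r=2p+1$.
\end{enumerate}
Put $i=r-b+1$. There are a smooth projective toric scheme $X$ over $\ZZ$, an ample toric vector bundle $\EE$ of rank $r$ on $X$, and an integer $a\geq 0$, such that over every field $k$ of characteristic $p$,
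$$H^i(X_k,\Sym^a\EE_k\otimes\ext^b\EE_k)\neq0\quad\text{and}\quad\phi(\Sym^a\EE_k\otimes\ext^b\EE_k)\geq i.$$
If $b=r\geq2p+1$, the same holds with $i=\lfloor r/(2p+1)\rfloor$.
\end{restatable*}

In these examples $X_k$, its Frobenius, and every Frobenius twist of $\EE_k$ lift to characteristic zero, so all hypotheses of Theorem \ref{thm:litt} hold except the one on the rank. Thus \eqref{eq:bound} fails in every rank $r\geq p+2$, and for $r\geq3p+1$ it fails for every $b\geq2$. By the last assertion, it cannot be repaired by replacing $r-b$ with any function of $p$ and $r-b$.

For toric vector bundles, both the threshold $p+2$ and the condition $b\geq 2$ are sharp.

\begin{restatable*}[Toric Vector Bundles]{theorem}{toricthm}\label{thm:toric}
Let $\EE$ be an ample toric vector bundle of rank $r$ on a smooth projective toric variety in characteristic $p>0$. Then $\phi(\Sym^a\EE\otimes\ext^b\EE)\leq r-1$. If $\EE$ is Witt-liftable and $r\leq p+1$, then
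$$\phi(\Sym^a\EE\otimes\ext^b\EE)\leq r-\max(b,1).$$
\end{restatable*}

This answers Question \ref{question} for toric vector bundles: the bound holds exactly when $r\leq p+1$. For general bundles we have not been able to decide the one rank $r=p+1$. We also do not know whether \eqref{eq:bound} with $b\leq1$ holds for non-toric Witt-liftable bundles of rank greater than $p$.

As an application we extend Litt's version of the Bott--Danilov--Steenbrink theorem, which requires $\sum r_s<p$.

\begin{restatable*}[Bott Vanishing]{corollary}{bottcor}\label{cor:bott}
Let $X$ be a normal projective variety over a perfect field $k$ of characteristic $p>0$, with smooth locus $\iota\colon X^{\mathrm{sm}}\to X$. Suppose that $X$ lifts, together with its Frobenius, to a flat $W_2(k)$-scheme $X_2$. Let $\EE_1,\dots,\EE_m$ be ample vector bundles of ranks $r_s\leq p$ which lift to $X_2$. Then
$$H^i\Big(X,\iota_*\Omega^q_{X^{\mathrm{sm}}}\otimes\bigotimes_{s=1}^m\Sym^{a_s}\EE_s\otimes\ext^{b_s}\EE_s\Big)=0$$
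for all $q$ and all $i>\sum_s(r_s-\max(b_s,1))$.
\end{restatable*}

Theorem \ref{thm:positive} is proved by Litt's induction, run on $\PP(\EE)$ instead of the total space of $\EE$, with the Deligne--Illusie theorem applied over the perfection of $X$. Theorem \ref{thm:toric} combines this with the weight argument from Teleman's quantization theorem \cite{teleman}.

For Theorem \ref{thm:negative} we use the tautological bundles of Berget, Eur, Spink and Tseng \cite{best}. They convert the problem into a logarithmic Akizuki--Nakano statement on the wonderful compactification of a hyperplane arrangement, and we disprove that statement for two families of graphic arrangements. Cascini and Tanaka \cite{ct} obtained counterexamples to Kawamata--Viehweg vanishing from the arrangement of all lines in $\PP^2(\mathbb{F}_q)$; that arrangement does not lift, whereas ours are defined over $\ZZ$. Petrov \cite{petrov} showed that the Deligne--Illusie decomposition can fail in dimension $p+1$, which is the dimension of our smallest arrangement, but we do not use his results. See \cite{efl,hmp,iy} for related work on wonderful varieties, toric vector bundles and Akizuki--Nakano vanishing.

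\section{Proof of Theorem \ref{thm:positive}}
\subsection{Lifts to Witt Vectors}
\begin{lemma}\label{lem:witt}
Witt-liftability is preserved by pullback. If $X_2$ is a flat lift of $X$ over $\ZZ/p^2$, then $\EE$ lifts to $W_2(X)$ if and only if $\EE^{(p)}$ lifts to $X_2$.
\end{lemma}
\begin{proof}
The first claim follows from the functoriality of $W_2$. For the second, let $\tilde x$ denote a local lift to $\OO_{X_2}$ of a section $x$ of $\OO_X$. The formula
$$(x_0,x_1)\mapsto(x_0,\ \tilde x_0^{\,p}+p\tilde x_1)$$
defines a ring homomorphism from $W_2\OO_X$ to the fiber product of the Frobenius $\OO_X\to\OO_X$ and the reduction $\OO_{X_2}\to\OO_X$. It is bijective, since flatness gives $\OO_X\simeq p\OO_{X_2}$. Lifting a cocycle of transition matrices for $\EE$ to $\on{GL}_r(W_2\OO_X)$ is therefore the same as lifting its entrywise $p$-th power to $\on{GL}_r(\OO_{X_2})$.
\end{proof}

\subsection{The de Rham Complex of a Projective Bundle}
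Let $\EE$ have rank $r$, and let $\pi\colon\PP(\EE)\to X$ be the bundle of rank one quotients. For $n\geq1$ put
$$Z^j_n(\EE)=\pi_*\big(\Omega^j_{\PP(\EE)/X}(n)\big).$$
By Bott's formula on projective space, the higher direct images vanish, so $Z^j_n(\EE)$ is a vector bundle whose formation commutes with base change. It is zero unless $0\leq j\leq r-1$. The Euler sequence gives exact sequences
\begin{equation}\label{eq:euler}
0\to Z^b_{a+b}(\EE)\to\Sym^a\EE\otimes\ext^b\EE\to Z^{b-1}_{a+b}(\EE)\to0.
\end{equation}

Let $P_e=\PP(\EE^{(p^e)})$, let $F\colon P_e\to P_{e+1}$ be the Frobenius relative to $X$, and put
$$K_e=F_*\Omega^\bullet_{P_e/X}.$$
This is a complex of vector bundles on $P_{e+1}$, and the Cartier isomorphism \cite[Theorem 7.2]{katz} identifies $\mathscr{H}^j(K_e)$ with $\Omega^j_{P_{e+1}/X}$. We use the following result.

\begin{theorem}[Deligne--Illusie, {\cite[Corollaire 3.7(a)]{di}}]\label{thm:di}
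Let $S$ be an $\mathbb{F}_p$-scheme with a flat lift $\widetilde S$ over $\ZZ/p^2$, and let $P$ be smooth over $S$, with relative Frobenius $F\colon P\to P'$. If $P'$ has a smooth lift over $\widetilde S$, then there is an isomorphism $\bigoplus_{j<p}\Omega^j_{P'/S}[-j]\simeq\tau_{<p}F_*\Omega^\bullet_{P/S}$ in $D(P')$ inducing the inverse Cartier isomorphism.
\end{theorem}

\begin{lemma}\label{lem:split}
If $\EE$ is Witt-liftable, there is $e_0$ such that for all $e\geq e_0$,
$$\tau_{<p}K_e\simeq\bigoplus_{j<p}\Omega^j_{P_{e+1}/X}[-j]\quad\text{in } D(P_{e+1}).$$
\end{lemma}
\begin{proof}
We may assume that $\EE$ lifts to $W_2(X)$. Let $S$ be the inverse limit of copies of $X$ along absolute Frobenius. As $S$ is perfect, $W_2(S)$ is a flat lift of $S$ over $\ZZ/p^2$. The pullback of $\EE^{(p)}$ to $S$ lifts to $W_2(S)$, and hence so does $P_1\times_XS$. For each $j<p$, Theorem \ref{thm:di} gives a morphism $\Omega^j_{P_1/X}[-j]\to K_0$ over $S$ which induces the inverse Cartier isomorphism.

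Such a morphism is a hypercohomology class of $(\Omega^j_{P_1/X})^\vee\otimes K_0$ on $P_1\times_XS$. Quasi-coherent cohomology commutes with limits of quasi-compact separated schemes along affine maps, so the class comes from a finite stage. The $e$-th stage of the system is $(P_{e+1},K_e)$. The condition on $\mathscr{H}^j$ is an equality between two maps of vector bundles. It holds in the limit, and so at all sufficiently large stages.
\end{proof}

Since $F^*\OO(1)=\OO(p)$, the derived pushforward of $K_e\otimes\OO(n)$ to $X$ is represented by a complex
$$Z^\bullet_{pn}(\EE^{(p^e)})\colon\quad Z^0_{pn}(\EE^{(p^e)})\to Z^1_{pn}(\EE^{(p^e)})\to\cdots\to Z^{r-1}_{pn}(\EE^{(p^e)}).$$
If $r\leq p$, then $K_e=\tau_{<p}K_e$. So for $e\geq e_0$ and $n\geq1$, Lemma \ref{lem:split} gives
\begin{equation}\label{eq:split}
Z^\bullet_{pn}(\EE^{(p^e)})\simeq\bigoplus_jZ^j_n(\EE^{(p^{e+1})})[-j]\quad\text{in } D(X).
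\end{equation}

\subsection{The Induction}\label{sec:induction}
\positivethm
\begin{proof}
Fix a coherent sheaf $\FF$, choose one $e_0$ for all the $\EE_s$, and put $d=\sum_s(r_s-1)$. For tuples $\mathbf{j}$ and $\mathbf{n}$ with all $n_s\geq1$, let
$$Z^{\mathbf{j}}_{\mathbf{n}}(e)=\bigotimes_sZ^{j_s}_{n_s}(\EE_s^{(p^e)}).$$
Call $(\mathbf{n},e)$ \emph{good} if $H^i(X,Z^{\mathbf{j}}_{\mathbf{n}}(e)\otimes\FF)=0$ whenever $i+|\mathbf{j}|>d$.

First, $(p^t\mathbf{n},e_0)$ is good for $t\gg0$. Indeed, $\OO(n_1,\dots,n_m)$ is ample on the fiber product over $X$ of the $\PP(\EE_s^{(p^{e_0})})$. By Serre vanishing there, $Z^{\mathbf{j}}_{p^t\mathbf{n}}(e_0)\otimes\FF$ has no higher cohomology for $t\gg0$. This sheaf is zero if $|\mathbf{j}|>d$.

Next, suppose that $(p\mathbf{n},e)$ is good and $e\geq e_0$. The stupid filtration shows that the complex $\bigotimes_sZ^\bullet_{pn_s}(\EE_s^{(p^e)})\otimes\FF$ has no hypercohomology in degrees greater than $d$. By \eqref{eq:split}, this complex is isomorphic in $D(X)$ to
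$$\bigoplus_{\mathbf{j}}Z^{\mathbf{j}}_{\mathbf{n}}(e+1)\otimes\FF\,[-|\mathbf{j}|].$$
Hence $(\mathbf{n},e+1)$ is good.

It follows that $(\mathbf{n},e_0+t)$ is good for all $t\gg0$. In other words, $\phi(Z^{\mathbf{j}}_{\mathbf{n}}(0))\leq d-|\mathbf{j}|$. By \eqref{eq:euler}, the bundle in the theorem is filtered by bundles $Z^{\mathbf{j}}_{\mathbf{n}}(0)$ with $n_s=a_s+b_s$ and $j_s\geq\max(b_s,1)-1$, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:negative}}
Cohomology commutes with extension of the ground field, so we compute over an algebraically closed field $k$ of characteristic $p$, and omit it from the notation.

\subsection{From Globally Generated to Ample}
A \emph{rational character} $\chi$ of a torus is an element of its character lattice tensored with $\mathbb{Q}$. On a toric variety it has a divisor $\dv\chi$, with rational coefficients.

\begin{defn}
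A triple $(r,b,i)$ with $b\geq 1$ is \emph{realized} if there are a smooth projective toric scheme $X$ over $\ZZ$, a globally generated toric vector bundle $\EE_0$ of rank $r$ on it, a rational character $\chi$, and $a\geq0$, such that over $k$,
$$H^i\big(X,\Sym^a\EE_0\otimes\ext^b\EE_0\otimes\OO(\lfloor\dv\chi\rfloor)\big)\neq0.$$
\end{defn}

The next lemma uses toric multiplication maps, as in \cite{fujino}.

\begin{lemma}\label{lem:ample}
If $(r,b,i)$ is realized, then the conclusion of Theorem \ref{thm:negative} holds for $r$, $b$ and $i$.
\end{lemma}
\begin{proof}
Let $[m]\colon X\to X$ extend the $m$-th power map of the torus. For an invariant divisor $G$, the monomials whose exponent is divisible by $m$ span a direct summand
\begin{equation}\label{eq:summand}
\OO(\lfloor G/m\rfloor)\subset[m]_*\OO(G).
\end{equation}
Let $H$ be an effective ample invariant divisor. Choose $m$ so large and divisible that $m\chi$ is a character and $G=\dv(m\chi)+(a+b)H$ satisfies $\lfloor G/m\rfloor=\lfloor\dv\chi\rfloor$. Put
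$$\EE=[m]^*\EE_0\otimes\OO(H).$$
This toric bundle is defined over $\ZZ$, and it is ample because it is a quotient of a sum of copies of $\OO(H)$. We have
$$\VV:=\Sym^a\EE\otimes\ext^b\EE\simeq[m]^*(\Sym^a\EE_0\otimes\ext^b\EE_0)\otimes\OO(G).$$
By \eqref{eq:summand} and the projection formula, $H^i(X,\VV)\neq0$.

Over $\mathbb{F}_p$ the map $[p]$ is the Frobenius, so $\VV^{(p^e)}\simeq[p^e]^*\VV$. By \eqref{eq:summand} with $G=0$, we get $H^i(X,\VV^{(p^e)})\neq0$ for every $e$. Thus $\phi(\VV)\geq i$.
\end{proof}

\begin{lemma}\label{lem:sum}
A sum of realized triples is realized. The triple $(s,b,s-b)$ is realized for $1\leq b\leq s$.
\end{lemma}
\begin{proof}
For the first claim take $\EE_0\boxplus\EE_0'$ on $X\times X'$. The bundle $\Sym^{a+a'}\otimes\bigwedge^{b+b'}$ of this sum contains the external product of $\Sym^a\EE_0\otimes\bigwedge^b\EE_0$ and $\Sym^{a'}\EE'_0\otimes\bigwedge^{b'}\EE'_0$ as a direct summand, and the K\"unneth formula applies.

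For the second take $X=\PP^s$, $\EE_0=T_{\PP^s}(-1)$ and $a=0$. Let $c=s+1-b$, and choose $\chi$ so that all $s+1$ coefficients of $\dv\chi$ have fractional part $c/(s+1)$. Then $\bigwedge^b\EE_0\otimes\OO(\lfloor\dv\chi\rfloor)\simeq\bigwedge^b\EE_0\otimes\OO(-c)\simeq\Omega^{s-b}_{\PP^s}$, which has nonzero $H^{s-b}$.
\end{proof}

\subsection{Bundles Attached to Graphs}\label{sec:graphs}
The construction in this subsection is that of \cite{best}. We include the arguments, since we need it over $\ZZ$.

Let $\Gamma$ be a connected simple graph with $r+1$ vertices and edge set $A$. Let $L$ be the rank $r$ space of functions $y$ on the vertices, modulo constants. An edge $e$, with a fixed orientation from $j$ to $i$, gives a linear form $\ell_e=y_i-y_j$, and these forms embed $L$ in $\mathbb{A}^A$.

Let $T=\mathbb{G}_m^A/\mathbb{G}_m$, and let $X$ be the permutohedral variety, the iterated blow-up of $\PP(\mathbb{A}^A)$ along all coordinate subspaces in order of increasing dimension. Here and in $\PP(L)$ below, $\PP$ of a vector space means its space of lines. The maximal cones of $X$ correspond to the total orders on $A$.

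The map $t\mapsto t^{-1}L$ from $T$ to the Grassmannian has Pl\"ucker coordinates $\pm\prod_{e\in B}t_e^{-1}$, where $B$ runs over the spanning trees. On each maximal chart of $X$, the monomial of the tree chosen by the greedy algorithm divides all the others. So the map extends to $X$ over $\ZZ$, and defines a subbundle $\mathscr{S}\subset\OO_X^A$. Its dual $\EE_0=\mathscr{S}^\vee$ is a globally generated toric vector bundle of rank $r$.

The space $P=\PP(\EE_0)$ consists of the pairs $(x,[v])$ with $v\in\mathscr{S}_x$. Let $\pi\colon P\to X$ and $f\colon P\to\PP(\mathbb{A}^A)$ be the projections, so that $\OO_P(1)=f^*\OO(1)$. The torus acts by $t(x,[v])=(tx,[t^{-1}v])$. Let $Y\subset X$ be the fiber of $f$ over $[1:\cdots:1]$. Then the action gives
\begin{equation}\label{eq:product}
T\times Y\simeq f^{-1}(T),
\end{equation}
an open subset of $P$. Hence $Y$ is smooth and irreducible of dimension $r-1$, and $T\times Y\to X$ is smooth. So the toric boundary cuts out a simple normal crossings divisor $D$ on $Y$, and $\Omega^1_Y(\log D)$ is generated by the forms $d\log(\ell_e/\ell_{e'})$.

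The open set $U=Y\cap T$ is the complement in $\PP(L)$ of the hyperplanes $\ell_e=0$. Its closure $Y$ is the maximal wonderful compactification of De Concini and Procesi \cite{dcp}, whose boundary is described as follows. A \emph{flat} $F\subset A$ is the set of edges lying within the blocks of a partition of the vertices into connected subsets. The subspace $L_F=\{\ell_e=0: e\in F\}$ has codimension
$$\rk F=\sum_{\text{blocks}}(|\text{block}|-1).$$
The components $D_F$ of $D$ are indexed by the flats $F\neq\emptyset,A$, and the valuation of $D_F$ is the order of vanishing $v_F$ along $L_F$.

\begin{lemma}\label{lem:restrict}
We have $\EE_0|_Y\simeq\OO_Y\oplus\Omega^1_Y(\log D)$.
\end{lemma}
\begin{proof}
The section $(1,\dots,1)$ of $\mathscr{S}|_Y$ gives a surjection $\EE_0|_Y\to\OO_Y$, which splits because $\EE_0$ is globally generated. Its kernel is a locally free quotient of the trivial bundle with fiber $\{c\in k^A:\sum c_e=0\}$. So is $\Omega^1_Y(\log D)$, by means of $c\mapsto\sum c_e\,d\log\ell_e$. At a point $y\in U$ the fiber of $\mathscr{S}$ is $\{(\ell_e(y')/\ell_e(y))_e: y'\in L\}$, and $c$ annihilates it exactly when $\sum c_e\,d\log\ell_e$ vanishes at $y$. The two quotients agree on $U$, and therefore on $Y$.
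\end{proof}

For $u\in\mathbb{Q}^A$ write $u(F)=\sum_{e\in F}u_e$, and suppose that $|u|=u(A)$ is an integer. Fix an edge $e_0$, and put
$$\MM_u=\OO_X(\lfloor\dv\chi\rfloor),\qquad\chi=t_{e_0}^{-|u|}\prod_et_e^{u_e}.$$

\begin{proposition}\label{prop:transfer}
If $H^i(Y,\Omega^{b-1}_Y(\log D)\otimes\MM_u)\neq0$, then $(r,b,i)$ is realized.
\end{proposition}
\begin{proof}
Let $\GG=\pi^*(\bigwedge^b\EE_0\otimes\MM_u)$. By Lemma \ref{lem:restrict}, $H^i(Y,\GG|_Y)\neq0$. As $\GG$ is equivariant, \eqref{eq:product} identifies its restriction to $f^{-1}(T)$ with the pullback of $\GG|_Y$. Hence $R^if_*\GG\neq0$. For $a\gg0$, Serre's theorems give
$$H^i(X,\Sym^a\EE_0\otimes\ext^b\EE_0\otimes\MM_u)=H^i(P,\GG(a))=H^0\big(\PP(\mathbb{A}^A),(R^if_*\GG)(a)\big)\neq0.\qedhere$$
\end{proof}

We compute with homogeneous rational functions $h$ on $L$. Let $\omega$ be the contraction of a volume form on $L$ with the Euler vector field. The rational sections of $\MM_u|_Y$ are the functions $h$ of degree $-|u|$, and those of the canonical bundle $\omega_Y$ are the forms $h\omega$ with $h$ of degree $-r$. In both cases regularity on $U$ means regularity of $h$. The orders along $D_F$ are, respectively,
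\begin{equation}\label{eq:orders}
v_F(h)+\lfloor u(F)\rfloor\qquad\text{and}\qquad v_F(h)+\rk F-1.
\end{equation}

\subsection{A Vector Field}
\begin{proposition}\label{prop:first}
The triple $(r,2,r-1)$ is realized for every $r\geq p+2$.
\end{proposition}
\begin{proof}
Put $n=p+3$ and $s=r-p-2$. Let $\Gamma$ be the complete graph $K_n$ on $y_1,\dots,y_n$, together with $s$ further vertices $x_1,\dots,x_s$, each joined to $y_1$ and $y_2$. Let $\beta=(n+1)/\binom n2$. Define $u$ to be $2/3$ on the edges outside $K_n$, to be $\beta-s/3$ on the edge $y_1y_2$, and to be $\beta$ on the other edges. Then $|u|=r+2$. By Proposition \ref{prop:transfer} and Serre duality, it suffices to construct a nonzero map
\begin{equation}\label{eq:map}
\Omega^1_Y(\log D)\otimes\MM_u\to\omega_Y.
\end{equation}

Identify $L$ with the subspace $y_n=0$, and put $\sigma=y_1+\dots+y_n$. For $i\neq j$ let
$$g_{ij}=y_i^2+y_iy_j+y_j^2-\sigma(y_i+y_j).$$
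Define a vector field $\delta$ on $L$ by
$$\delta(y_i)=y_i^3-\sigma y_i^2,\qquad\delta(x_i-y_1)=g_{12}\,(x_i-y_1).$$
Then $\delta(\ell_e)=g_e\ell_e$, where $g_e=g_{ij}$ for the edge $y_iy_j$, and $g_e=g_{12}$ for the edges outside $K_n$. For distinct $i,j,l$ we have
\begin{equation}\label{eq:difference}
g_{ij}-g_{il}=-(y_j-y_l)\sum_{m\notin\{i,j,l\}}y_m.
\end{equation}
The sum has exactly $p$ terms. It is therefore equal to $\sum_m(y_m-y_{m_0})$, for any one of its indices $m_0$. Any two edges of $K_n$ are joined by a chain of adjacent edges, so every difference $g_e-g_{e'}$ is a linear combination of products of the forms of two \emph{disjoint} edges of $K_n$. Consequently
$$v_F(g_e-g_{e'})\geq\kappa(F),$$
where $\kappa(F)$ is the least number of members of $F$ in a pair of disjoint edges of $K_n$.

Contraction with $\delta$ defines \eqref{eq:map} over $U$:
$$d\log(\ell_e/\ell_{e'})\otimes h\longmapsto(g_e-g_{e'})\,h\,\omega.$$
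The degrees match, since $2-|u|=-r$, and the map is nonzero by \eqref{eq:difference}. By \eqref{eq:orders}, it is regular along $D_F$ provided that $\kappa(F)-\lfloor u(F)\rfloor+\rk F-1\geq0$. That is, we need
\begin{equation}\label{eq:flats}
\rk F+\kappa(F)-u(F)>0\qquad\text{for all flats } F\neq\emptyset,A.
\end{equation}

Let $F_0$ be the set of edges of $F$ in $K_n$, and put $\Delta=\rk F_0+\kappa(F)-\beta|F_0|$. A block with $m$ vertices contributes
$$(m-1)\Big(1-\frac{m(n+1)}{n(n-1)}\Big)$$
to $\rk F_0-\beta|F_0|$. This is positive for $2\leq m\leq n-2$. For $m=n-1$ it equals $-(n-2)/n>-1$. In that case the edges of $K_n$ outside $F_0$ all share a vertex, so $\kappa(F)\geq1$. Thus $\Delta>0$ unless $F_0$ is empty or all of $K_n$, and in those two cases $\Delta=0$.

Finally, the left side of \eqref{eq:flats} equals $\Delta+\nu/3$. Here $\nu$ is the number of $x_i$ which are not singleton blocks if $y_1y_2\notin F$, and the number of $x_i$ which are singleton blocks if $y_1y_2\in F$. When $\Delta=0$ we have $\nu>0$, because $F\neq\emptyset,A$. This proves \eqref{eq:flats}.
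\end{proof}

\subsection{A Fiber Power}
The second example is a fiber power of a family of pointed lines. It is modeled on the fact, going back to Gieseker \cite{gieseker}, that Frobenius pullback and tensor products can destroy semistability.

\begin{proposition}\label{prop:second}
The triple $(2p+1,2p+1,1)$ is realized.
\end{proposition}
\begin{proof}
Put $m=2p-1$. Let $\Gamma$ be the triangle on $z_1,z_2,z_3$, together with vertices $x_1,\dots,x_m$, each joined to all three $z_s$. Thus $r=m+2=2p+1$. Let
$$\mu_1=\mu_3=1-\frac1{2p},\qquad\mu_2=\frac3{2p},\qquad\mu=\mu_1+\mu_2+\mu_3=2+\frac1{2p},\qquad c=1-\frac1{6p}.$$
Define $u$ to be $c$ on the edges of the triangle and $-\mu_s$ on the edge $x_iz_s$. Then $|u|=2-2m$. We must show that $\GG=\omega_Y(D)\otimes\MM_u$ has nonzero $H^1$.

By \eqref{eq:orders}, the rational sections of $\GG$ are the homogeneous functions $h$ of degree $-r-|u|=2p-5$, and $h$ is regular along $D_F$ if and only if
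\begin{equation}\label{eq:regular}
v_F(h)+\rk F+u(F)\geq0.
\end{equation}
Identify $L$ with the subspace $z_1=0$. The ratio $(z_2:z_3)$ is a ratio of two torus coordinates, up to sign, so it defines a morphism $g\colon Y\to\PP^1$. By the Leray spectral sequence, $H^1(\PP^1,g_*\GG)$ injects into $H^1(Y,\GG)$. By Serre duality it is enough to find a nonzero map $g_*\GG\to\OO_{\PP^1}(-2)$.

\emph{The generic stalk of $g_*\GG$.} The divisor $D_F$ dominates $\PP^1$ when the three $z_s$ lie in different blocks, or all in the same block.

In the first case $\rk F+u(F)>0$, since $0<\mu_s<1$. So \eqref{eq:regular} holds whenever $h\in k(z_2,z_3)[x_1,\dots,x_m]$. Conversely, \eqref{eq:regular} for the flat $F=\{x_iz_s\}$ excludes a pole along $x_i=z_s$.

In the second case, let $J$ index the $x_i$ outside the block, and let $\deg_Jh$ be the total degree of $h$ in these variables. Then $v_F(h)=\deg h-\deg_Jh$, $\rk F=r-|J|$ and $u(F)=|u|+|J|\mu$. So \eqref{eq:regular} reads $\deg_Jh\leq|J|(\mu-1)$, and $1<\mu-1<2$.

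The generic stalk therefore consists of the homogeneous $h\in k(z_2,z_3)[x_1,\dots,x_m]$ of degree $2p-5$ which have degree at most one in each $x_i$.

\emph{The map.} For such an $h$ and each $s$, expand
$$h(x,\dots,x)=\sum_{l=0}^{2p-1}h_{s,l}\,(x-z_s)^l,\qquad h_{s,l}\in k(z_2,z_3).$$
The top coefficient $h_{\mathrm{top}}=h_{s,2p-1}$ does not depend on $s$. For $l\leq2p-1$, the binomial coefficient $\binom l{p-1}$ is $1$ modulo $p$ if $l=p-1$ or $l=2p-1$, and is $0$ otherwise. So $h_{3,p-1}=h_{1,p-1}+z_3^ph_{\mathrm{top}}$. Define
\begin{equation}\label{eq:Phi}
\Phi(h)=h_{1,p-1}+z_2z_3^{p-1}h_{\mathrm{top}}=h_{3,p-1}+(z_2-z_3)z_3^{p-1}h_{\mathrm{top}}.
\end{equation}
This function is homogeneous of degree $p-4$. Hence $h\mapsto z_3^{2-p}\Phi(h)$ is a rational map $g_*\GG\to\OO_{\PP^1}(-2)$. It is nonzero, as one sees from $h=z_2^{p-4}x_1\cdots x_{p-1}$.

\emph{Regularity.} Let $h$ be a local section of $g_*\GG$. Away from the three points $z_s=z_t$, regularity on $U$ shows that the coefficients of $h$ are regular, and so is $z_3^{2-p}\Phi(h)$.

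Now consider the point $z_s=z_t$, write $\ord$ for the order of vanishing there, and put $\gamma_{st}=\mu_s+\mu_t-1$. Write
$$h=\sum_{J\subset\{1,\dots,m\}}h_J\prod_{i\in J}(x_i-z_s).$$
Given $J$, let $F$ be the flat whose only nontrivial block consists of $z_s$, $z_t$ and the $x_i$ with $i\notin J$. Then $v_F$ is the monomial valuation with value $1$ on $z_t-z_s$ and on $x_i-z_s$ for $i\notin J$, so $\ord h_J\geq v_F(h)$. By \eqref{eq:regular},
$$\ord h_J\geq(m-|J|)\gamma_{st}-1-c.$$
Now $h_{s,l}=\sum_{|J|=l}h_J$. Also $p\gamma_{12}=p\gamma_{23}=1$ and $p\gamma_{13}=p-1$ are integers, and $c<1$. We obtain
$$\ord h_{s,p-1}\geq p\gamma_{st}-1,\qquad\ord h_{\mathrm{top}}\geq-1.$$
The first expression in \eqref{eq:Phi}, with $s=1$, gives $\ord\Phi(h)\geq0$ at $z_2=0$ and $\ord\Phi(h)\geq p-2$ at $z_3=0$. The second, with $s=3$, gives $\ord\Phi(h)\geq0$ at $z_2=z_3$. So $z_3^{2-p}\Phi(h)$ is regular at all three points, and Proposition \ref{prop:transfer} finishes the proof.
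\end{proof}

\subsection{The Main Theorem}
\negativethm
\begin{proof}
By Lemma \ref{lem:ample}, it suffices to realize $(r,b,i)$. We use Propositions \ref{prop:first} and \ref{prop:second} and Lemma \ref{lem:sum}.

In case (1) with $b=2$, this is Proposition \ref{prop:first}. For $3\leq b\leq r-p$ we have
$$(r,b,r-b+1)=(p+2,\,2,\,p+1)+(r-p-2,\,b-2,\,r-p-b).$$
In case (2) with $b=r=2p+1$, this is Proposition \ref{prop:second}. For $2p+2\leq b\leq r$ we have
$$(r,b,r-b+1)=(2p+1,\,2p+1,\,1)+(r-2p-1,\,b-2p-1,\,r-b).$$
For the last assertion write $r=i(2p+1)+s$ with $0\leq s\leq2p$. Add $i$ copies of $(2p+1,2p+1,1)$ and, if $s>0$, one copy of $(s,s,0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:toric}}
The following lemma is a consequence of the proof of Teleman's quantization theorem \cite{teleman}. We give the argument, to make clear that for a torus it is independent of the characteristic.

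\begin{lemma}\label{lem:quantization}
Let a torus $T$ act on a smooth projective variety $P$ over an algebraically closed field, with an orbit of dimension $\dim T$. Let $\mathscr{A}$ be an ample equivariant line bundle and $\VV$ an equivariant locally free quotient of $\Omega^j_P$. Then $H^i(P,\VV\otimes\mathscr{A})=0$ for $i>\dim P-\dim T$.
\end{lemma}
\begin{proof}
After twisting $\mathscr{A}$ by a character, it is enough to treat the $T$-invariant part. We use the stratification of the $\mathscr{A}$-unstable locus in \cite[Sections 12 and 13]{kirwan}. Its strata can be removed one at a time, each being closed in what remains. Each stratum $S$ is smooth and $T$-stable, and is the Bia\l ynicki-Birula cell $\rho\colon S\to Z$ of a cocharacter $\lambda$ over an open subset $Z$ of the fixed locus of $\lambda$. The map $\rho$ is affine. For a suitable choice of sign, $\lambda$ has positive weights on $\mathscr{A}|_Z$, on $N|_Z$ (where $N$ is the normal bundle of $S$), and on the ideal of $Z$ in $\rho_*\OO_S$.

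The only nonzero local cohomology sheaf of $\VV\otimes\mathscr{A}$ along $S$ has an exhaustive filtration with graded pieces
$$(\VV\otimes\mathscr{A})|_S\otimes\det N\otimes(\Sym^lN^\vee)^\vee,\qquad l\geq0.$$
The negative weights of $\Omega^1_P|_Z$ are those of $N^\vee|_Z$, so $\VV\otimes\det N$ has nonnegative weights along $Z$. Each graded piece therefore has positive weights along $Z$, and so does its pushforward under $\rho$. Hence the cohomology with supports in $S$ has no $T$-invariants.

It follows that $H^i(P,\VV\otimes\mathscr{A})^T=H^i(P^{ss},\VV\otimes\mathscr{A})^T$. The quotient map $P^{ss}\to P/\!/T$ is affine and taking invariants is exact. So this group is the $i$-th cohomology of a coherent sheaf on $P/\!/T$, which has dimension at most $\dim P-\dim T$.
\end{proof}

\toricthm
\begin{proof}
Let $X$ be the toric variety and $\FF$ a coherent sheaf on it. We claim that there is a constant $C$ such that
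\begin{equation}\label{eq:toric}
H^i(X,Z^j_n(\EE^{(p^e)})\otimes\FF)=0\qquad\text{for all } j,\ \text{all } i\geq r,\ \text{and } np^e\geq C.
\end{equation}
Taking the first $\dim X+1$ terms of a left resolution by sums of line bundles, we may assume that $\FF$ is a line bundle. Let $\mathscr{A}=\OO(n)\otimes\pi^*\FF$ on $P_e$. Its pullback along the finite surjection $P_0\to P_e$ is $\OO(np^e)\otimes\pi^*\FF$, so $\mathscr{A}$ is ample once $np^e$ is large. The bundles $\EE^{(p^e)}$ and $\FF$ admit equivariant structures. Lemma \ref{lem:quantization}, applied over $\bar k$ with $\VV=\Omega^j_{P_e/X}$, gives \eqref{eq:toric}. Together with \eqref{eq:euler}, this proves the first assertion.

For the second, Theorem \ref{thm:positive} lets us assume that $r=p+1$. Then $P_e$ has relative dimension $p$. As in the proof of \cite[Corollaires 2.3 and 3.7(b)]{di}, the wedge product followed by the Cartier operator is a perfect pairing
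$$F_*\Omega^j_{P_e/X}\otimes F_*\Omega^{p-j}_{P_e/X}\to\Omega^p_{P_{e+1}/X},$$
and it identifies $\tau_{\geq1}K_e$ with $(\tau_{<p}K_e)^\vee\otimes\Omega^p_{P_{e+1}/X}[-p]$. By Lemma \ref{lem:split}, $\tau_{\geq1}K_e$ is the direct sum of its shifted cohomology sheaves for $e\geq e_0$. In place of \eqref{eq:split} we thus have an exact triangle
$$Z^0_n(\EE^{(p^{e+1})})\to Z^\bullet_{pn}(\EE^{(p^e)})\to\bigoplus_{j=1}^pZ^j_n(\EE^{(p^{e+1})})[-j]\to Z^0_n(\EE^{(p^{e+1})})[1].$$

Tensor with $\FF$, and suppose that $(pn,e)$ is good in the sense of Section \ref{sec:induction}, with $np^{e+1}\geq C$. The middle term has no hypercohomology in degrees greater than $p$. By \eqref{eq:toric}, neither does the first term, and hence neither does the third. So $(n,e+1)$ is good.

Starting from $(p^tn,e_0)$ with $t\gg0$, the product $np^{t+e_0}$ is unchanged along the induction and exceeds $C$. We conclude as in the proof of Theorem \ref{thm:positive}.
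\end{proof}

\section{Applications}
We recall from \cite[Section 4]{litt} that if $X$ is a normal projective variety over a perfect field which lifts to $W_2(k)$ together with its Frobenius, then every vector bundle $\VV$ on $X$ satisfies
\begin{equation}\label{eq:bott}
H^i(X,\iota_*\Omega^q_{X^{\mathrm{sm}}}\otimes\VV)=0\qquad\text{for } i>\phi(\VV).
\end{equation}

\bottcor
\begin{proof}
Pulling back a lift of $\EE_s$ along the lift of Frobenius gives a lift of $\EE_s^{(p)}$ to $X_2$. So $\EE_s$ is Witt-liftable by Lemma \ref{lem:witt}. Now combine Theorem \ref{thm:positive} with \eqref{eq:bott}.
\end{proof}

In the same way, Theorem \ref{thm:toric} gives this vanishing for a single liftable ample toric bundle of rank $p+1$ on a smooth projective toric variety. By Theorem \ref{thm:negative}, it fails for such bundles in every larger rank, already for $q=0$.

\begin{thebibliography}{BEST23}

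\bibitem[Ara04]{arapura}
Donu Arapura.
\newblock Frobenius amplitude and strong vanishing theorems for vector bundles.
\newblock {\em Duke Math. J.}, 121(2):231--267, 2004.
\newblock With an appendix by Dennis S. Keeler.

\bibitem[BEST23]{best}
Andrew Berget, Christopher Eur, Hunter Spink, and Dennis Tseng.
\newblock Tautological classes of matroids.
\newblock {\em Invent. Math.}, 233:951--1039, 2023.

\bibitem[CT16]{ct}
Paolo Cascini and Hiromu Tanaka.
\newblock Smooth rational surfaces violating Kawamata--Viehweg vanishing.
\newblock arXiv:1607.08542.

\bibitem[DCP95]{dcp}
Corrado De~Concini and Claudio Procesi.
\newblock Wonderful models of subspace arrangements.
\newblock {\em Selecta Math. (N.S.)}, 1(3):459--494, 1995.

\bibitem[DFL18]{dfl}
Charles De~Clercq, Mathieu Florence, and Giancarlo Lucchini~Arteche.
\newblock Lifting vector bundles to Witt vector bundles.
\newblock arXiv:1807.04859.

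\bibitem[DI87]{di}
Pierre Deligne and Luc Illusie.
\newblock Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham.
\newblock {\em Invent. Math.}, 89(2):247--270, 1987.

\bibitem[EFL25]{efl}
Christopher Eur, Alex Fink, and Matt Larson.
\newblock Vanishing theorems for combinatorial geometries.
\newblock arXiv:2510.05207.

\bibitem[Fuj06]{fujino}
Osamu Fujino.
\newblock Multiplication maps and vanishing theorems for toric varieties.
\newblock arXiv:math/0610165.

\bibitem[Gie73]{gieseker}
David Gieseker.
\newblock Stable vector bundles and the Frobenius morphism.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 6:95--101, 1973.

\bibitem[HMP10]{hmp}
Milena Hering, Mircea Musta\c{t}\u{a}, and Sam Payne.
\newblock Positivity properties of toric vector bundles.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 60(2):607--640, 2010.

\bibitem[IY26]{iy}
Ryo Ishizuka and Shou Yoshikawa.
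\newblock Hodge--Tate splitting and Akizuki--Nakano vanishing in positive characteristic.
\newblock arXiv:2609.00567.

\bibitem[Kat70]{katz}
Nicholas~M. Katz.
\newblock Nilpotent connections and the monodromy theorem: Applications of a result of Turrittin.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 39:175--232, 1970.

\bibitem[Kee06]{keeler}
Dennis~S. Keeler.
\newblock Ample filters and Frobenius amplitude.
\newblock arXiv:math/0603388.

\bibitem[Kir84]{kirwan}
Frances~C. Kirwan.
\newblock {\em Cohomology of quotients in symplectic and algebraic geometry}.
\newblock Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Lit19]{litt}
Daniel Litt.
\newblock Vanishing for Frobenius twists of ample vector bundles.
\newblock {\em Tohoku Math. J. (2)}, 71(4):549--557, 2019.
\newblock Section numbers refer to arXiv:1702.03962.

\bibitem[Pet23]{petrov}
Alexander Petrov.
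\newblock Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator.
\newblock arXiv:2302.11389.

\bibitem[Tel00]{teleman}
Constantin Teleman.
\newblock The quantization conjecture revisited.
\newblock {\em Ann. of Math. (2)}, 152(1):1--43, 2000.

\end{thebibliography}

\end{document}
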